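\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\parskip \smallskipamount

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\def\P{\mathbf{P}}
\def\E{\mathbf{E}}
\def\GG{\mathcal{G}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\oo}[1]{\overline{#1}}

\title{On the Exact Conditions for a Single Big Jump in Sums of Conditionally Independent Random Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{quotation}\small
Foss and Richards gave sufficient conditions for \textit{the principle of the single big jump} to hold for conditionally independent subexponential random variables. Their conditions concern a monotone factor by which the conditional tails may exceed a reference tail, and the events on which this bound may fail. We replace them by weaker conditions which, whenever the resulting bound on the tails is non-increasing, are necessary as well as sufficient. We do this for each fixed number of summands, for Kesten's bound, and for random sums with a light-tailed number of terms. For the Weibull tail $e^{-x^\beta}$ the permitted factors are exactly those that are $o(\exp((2-2^\beta)x^\beta))$, whereas the earlier conditions allowed less than $\exp(x^{\beta(1-\beta)})$. The sufficiency results also cover regression dependence. Under a further integral condition we allow the number of terms to be heavy-tailed.
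\end{quotation}

\section{Introduction}

When a sum of independent subexponential random variables is very large, it is almost always because one of its terms is. This is the principle of the single big jump (see \cite{FKZbook}). In applications the terms often share a common environment, and much work has gone into finding kinds of dependence that leave the principle intact. For consistently varying tails, Chen and Yuen \cite{CY} showed that pairwise asymptotic independence is enough. For lighter tails, such as the lognormal and the Weibull, two approaches are in use. Ko and Tang \cite{KT} and Geluk and Tang \cite{GT} require conditional tails, given large values of other summands, to be at most a constant multiple of the unconditional ones. See \cite{JGW} for more on these conditions, and \cite{GLW} for a Kesten-type inequality in this line of work. Foss and Richards \cite{FR}, extending \cite[Lemma A.2]{FKZ}, assume conditional independence and allow the multiple to grow. The recent comparison by Konstantinides, Passalidis and Xu \cite[Section 2.2]{KPX} treats the two approaches as distinct, and finds the conditions of the second restrictive.

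We recall those conditions. The non-negative random variables $X_i$ are independent given a $\sigma$-algebra $\GG$, and their tails are asymptotically multiples of a subexponential tail $\oo F$. For a non-decreasing function $r$ and events $B_i(x)\in\GG$ increasing in $x$,
\begin{equation}\label{FR1}
\P(X_i>x\,|\,\GG)\le r(x)\oo F(x)\quad\text{on }B_i(x).
\end{equation}
Finally, for some non-decreasing $h(x)\to\infty$ with $0<h(x)<x/2$ and $\oo F(x-h(x))\sim\oo F(x)$,
\begin{equation}\label{FR2}
\begin{gathered}
\sup_i\P(\oo{B}_i(h(x)))=o(\oo F(x)),\qquad r(x)\oo F(h(x))\to0,\\
r(x)\int_{h(x)}^{x-h(x)}\oo F(x-y)F(dy)=o(\oo F(x)).
\end{gathered}
\end{equation}
From these, Foss and Richards obtain the principle for finite sums, Kesten's bound, and the principle for random sums with a light-tailed number of terms \cite[Proposition 2.1, Lemma 2.1, Proposition 2.2]{FR}.

Two questions remain. \textit{How quickly may $r$ grow?} And \textit{how likely may the exceptional events $\oo B_i(x)$ be?} We answer both.

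The first answer can be seen with two summands, both with distribution $F$, and no exceptional events. Suppose that $X_1+X_2>x$ although neither term exceeds $x$. Then the larger term takes a value $z\in(x/2,x]$ and the smaller exceeds $x-z$. Using the true distribution of the larger term, and \eqref{FR1} for the smaller, we bound the probability of this by twice
\begin{equation}\label{idea}
\int_{(x/2,x]}r(x-z)\oo F(x-z)F(dz).
\end{equation}
Here $r$ is evaluated at the size of the smaller term, and not at $x$ as in \eqref{FR2}. We show that this one integral controls sums of every length. We also show that it cannot be improved, because it is attained by a common shock model of the kind introduced by Marshall and Olkin \cite{MO}. For the usual tails the resulting condition is simply
\[r(x)\oo F(x)^2=o(\oo F(2x)).\]

The second answer depends on what is asked of the sum. There is one exact condition for each number of summands, and these conditions are different from one another. Even when all of them hold, Kesten's bound may fail, and we find the exact condition for that too.

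The proofs of sufficiency need less than conditional independence. For tails comparable with a common reference tail, they cover the regression dependence of \cite{GT} as well as the setting of \cite{FR}. We also extend to conditionally independent summands the theorem of Denisov, Foss and Korshunov \cite{DFK} on random sums with a heavy-tailed number of terms.

Section 2 contains the assumptions, the results and the proofs of sufficiency. In Section 3 we construct the extremal sequences which prove necessity. Examples are in Section 4, and real-valued summands are treated in Section 5. Notation and standard facts are collected in Section 6.

\section{Definitions, Main Results and Proofs of Sufficiency}

Let $F$ and $K$ be distributions on $[0,\infty)$, where $F$ has unbounded support. Let $g$ be a function on $[0,\infty)$ with $\oo F\le g\le1$. It plays the part of $r\oo F$ in \eqref{FR1}, while $\oo K$ bounds the probabilities of the exceptional events. We call the triple $(F,g,K)$ \textit{regular} if $g$ is non-increasing and $g/\oo F$ is non-decreasing.

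Let $X_1,X_2,\ldots$ be non-negative random variables with distributions $F_1,F_2,\ldots$. The sequence is \textit{admissible} for $(F,g,K)$ if there are a $\sigma$-algebra $\GG$ and $\GG$-measurable random variables $\Theta_i\ge0$ with the following properties.
\begin{enumerate}
\item[(C1)] For each $i$, $\oo F_i(x)/\oo F(x)\to c_i\in[0,\infty)$, and there is $c\ge1$ such that $\oo F_i\le c\oo F$ for all $i$.
\item[(C2)] For each $i$ and each finite, possibly empty, set $J$ of other indices, almost surely on the event $\{X_j>\Theta_j\text{ for all }j\in J\}$,
\[\P(X_i>y\,|\,\GG,(X_j)_{j\in J})\le g(y)\quad\text{for all }y\ge\Theta_i.\]
\item[(C3)] $\P(\Theta_i>y)\le\oo K(y)$ for all $i$ and $y\ge0$.
\end{enumerate}
If the $X_i$ are independent given $\GG$, then only $J=\emptyset$ need be checked in (C2). In that case (C2) is the bound \eqref{FR1} with $B_i(x)=\{\Theta_i\le x\}$.

Write $S_n=X_1+\cdots+X_n$ and $M_n=\max_{i\le n}X_i$. Throughout, $\tau$ is a counting random variable with finite mean, independent of the sequence.

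\begin{definition}
An admissible sequence \emph{obeys the principle at $\tau$} if
\[\lim_{x\to\infty}\frac{\P(S_\tau>x)}{\oo F(x)}=\lim_{x\to\infty}\frac{\P(M_\tau>x)}{\oo F(x)}=\E\sum_{i=1}^\tau c_i.\]
\end{definition}

For constant $\tau=n$ this is the principle of the single big jump as understood in \cite{FR}. It says that $\P(M_n\le x<S_n)$ and the probability that two terms exceed $x$ are both $o(\oo F(x))$.

For $0\le y<x$ put $g_x(y)=\sup_{y\le u<x}g(u)$, so that $g_x(y)=g(y)$ when $g$ is non-increasing. For $x>0$, $n\ge2$ and $m=n-1$, define
\begin{align*}
\Gamma(x)&=\int_{(x/2,x]}g_x(x-z)F(dz),\\
\Delta_n(x)&=\oo K(x/n)+\inf_{0\le t\le x/n}\Big(F(x-mt,x]+\int_{(t,x/n]}g_x(x-m\theta)K(d\theta)\Big).
\end{align*}
Taking $t=0$ shows that $\Delta_n\le1$. Put $\rho_n=\sup_{x>0}\Delta_n(x)/\oo F(x)$ and $\rho_0=\rho_1=0$. Our conditions are:
\begin{enumerate}
\item[(A)] $g(x)\to0$ and $\Gamma(x)=o(\oo F(x))$.
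\item[(B$_n$)] $\Delta_n(x)=o(\oo F(x))$.
\item[(B$_\infty$)] (B$_n$) holds for every $n\ge2$, and $n^{-1}\log(1+\rho_n)\to0$.
\end{enumerate}

\begin{remark}\label{remL}
For $g=\oo F$, (A) is equivalent to subexponentiality of $F$. In general (A) makes $F$ long-tailed, since $\Gamma(x)\ge g(1)F(x-1,x]$ for $x>2$.
\end{remark}

\begin{remark}
When $\Theta_i=\theta$, the bound (C2) allows $m$ of the summands to equal $\theta$, so that the remaining one need only exceed $x-m\theta$. The quantity $\Delta_n$ estimates this effect through the marginal distribution when $\theta\le t$, and through the conditional bound when $\theta>t$. If there are no exceptional events, that is, if $K$ is the unit mass at $0$, then $\Delta_n=0$ and only (A) is needed.
\end{remark}

The first two propositions are the main results.

\begin{proposition}\label{finite}
Fix $n\ge2$. If (A) and (B$_n$) hold, then every admissible sequence obeys the principle at $n$. Conversely, if the triple is regular and every admissible, conditionally i.i.d.\ sequence obeys the principle at $n$, then (A) and (B$_n$) hold.
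\end{proposition}

\begin{proposition}\label{light}
Consider the following statements.
\begin{enumerate}
\item[(a)] (A) and (B$_\infty$) hold.
\item[(b)] Every admissible sequence obeys the principle at every $n$ and satisfies Kesten's bound: for each $\epsilon>0$ there is $C$ with $\P(S_n>x)\le C(1+\epsilon)^n\oo F(x)$ for all $n$ and $x$.
\item[(c)] Every admissible sequence obeys the principle at every light-tailed $\tau$.
\end{enumerate}
Then (a) implies (b), and (b) implies (c). For a regular triple (c) implies (a), even if (c) is assumed only for conditionally i.i.d.\ sequences.
\end{proposition}

A stronger form of (A) lets us drop the light tail of $\tau$.

\begin{proposition}\label{heavy}
Let $g$ be non-increasing and integrable, with
\begin{equation}\label{Astar}
\int_0^{x/2}g(y)F(x-y,x]\,dy=o(\oo F(x)),
\end{equation}
and let (B$_n$) hold for every $n\ge2$. Let $(X_i)$ be admissible and independent given $\GG$. Let $a$ be a constant with $\E((X_i-\Theta_i)^+|\GG)\le a$ for all $i$; one may always take $a=\int_0^\infty g$. Then for every $b>a$ there is $C$ such that
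\begin{equation}\label{uniform}
\P(S_n>x)\le Cn(1+n\rho_n)\oo F(x-bn)\quad\text{for all }n\text{ and }x.
\end{equation}
The sequence obeys the principle at every $\tau$ for which
\begin{equation}\label{taucond}
\E(1+\tau\rho_\tau;\,b\tau>x)=o(\oo F(x))\quad\text{for some }b>a.
\end{equation}
\end{proposition}

Without exceptional events, \eqref{taucond} reads $\P(b\tau>x)=o(\oo F(x))$. If also $g=\oo F$, then \eqref{Astar} defines Kl\"uppelberg's class $\mathcal S^*$ \cite{Kl}, and we recover \cite[Theorem 1(ii)]{DFK} for non-negative summands. The range $b>a$ cannot in general be extended below $a$; see Remark \ref{sharpa}.

For the standard heavy-tailed distributions no integral need be computed to check (A).

\begin{proposition}\label{haz}
Suppose that on $[x_0,\infty)$ the distribution $F$ has a non-increasing hazard rate $q$, with $q(3t/2)\le\kappa q(t)$ for some $0<\kappa<1$. Let $g$ be non-increasing. Then (A) holds if and only if
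\[g(x)=o\big(\oo F(2x)/\oo F(x)\big).\]
\end{proposition}

Finally, the earlier conditions are special cases of ours.

\begin{proposition}\label{old}
Let $F$ be subexponential and let (C1) hold. Suppose that either
\begin{enumerate}
\item[(i)] the $X_i$ are independent given $\GG$ and satisfy \eqref{FR1} and \eqref{FR2}; or
\item[(ii)] (regression dependence, \cite{GT}) for some $C$ and $x_0$, and all $i$ and finite $J\not\ni i$, we have $\P(X_i>y\,|\,X_j=x_j,\ j\in J)\le C\oo F_i(y)$ whenever $y$ and all the $x_j$ exceed $x_0$.
\end{enumerate}
Then the sequence is admissible for a triple satisfying (A) and (B$_\infty$).
\end{proposition}

\begin{remark}
The converse statements say that no weaker condition on a regular triple will do. They do not say that each individual sequence which obeys the principle is admissible for a triple satisfying our conditions. As for regularity, the monotonicity of $g/\oo F$ is already assumed in \cite{FR}. That of $g$ costs nothing when there are no exceptional events: replacing $g(y)$ by $\inf_{u\le y}g(u)$ changes neither the admissible sequences nor the monotonicity of $g/\oo F$. We claim no converse for triples that are not regular, nor for \eqref{Astar}.
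\end{remark}

We turn to the proofs. For a measure $\mu$ on $[0,\infty)$ write $\|\mu\|=\sup_{x\in\mathbb R}\oo\mu(x)/\oo F(x)$, and for a random variable let $\|Z\|$ be this norm of its distribution. The first lemma is a version of Kesten's induction.

\begin{lemma}\label{step}
Let $\gamma>0$. For each $x>0$ let $w_x:[0,\infty)\to[0,\gamma]$ be non-decreasing and zero on $[0,x/2]$, and suppose that $\int_{(x/2,x]}w_x\,dF=o(\oo F(x))$. Let $\mu_0$ be a probability measure, and let $\mu_1,\mu_2,\ldots$ be a finite or infinite sequence of measures, $\mu_k$ having mass at most $\gamma^k$. Suppose that $\oo\mu_{k+1}(x)\le\int w_x\,d\mu_k$ for all $x>0$. Then
\[\limsup_{x\to\infty}\frac{\oo\mu_k(x)}{\oo F(x)}\le\gamma^k\limsup_{x\to\infty}\frac{\oo\mu_0(x)}{\oo F(x)},
\qquad \|\mu_k\|\le C(\gamma')^k\|\mu_0\|\]
for every $\gamma'>\gamma$, where $C$ depends only on $F$, $(w_x)$ and $\gamma'$.
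\end{lemma}

\begin{proof}
For $s\ge0$ the set $\{w_x>s\}$ is empty or a half-line contained in $(x/2,\infty)$. Hence, if $\oo\mu(y)\le\alpha\oo F(y)$ for all $y\ge x/2$, then $\mu\{w_x>s\}\le\alpha F\{w_x>s\}$. Integrating over $s$,
\[\int w_x\,d\mu\le\alpha\int w_x\,dF\le\alpha(\gamma+o(1))\oo F(x).\]
The first claim follows by induction. For the second, choose $x_0>0$ with $\int w_x\,dF\le\gamma'\oo F(x)$ for $x\ge x_0$. For $x<x_0$ we use the bound on the mass. This gives
\[\|\mu_{k+1}\|\le\max\big(\gamma'\|\mu_k\|,\ \gamma^{k+1}/\oo F(x_0)\big).\]
Since $\|\mu_0\|\ge1$, the claim holds with $C=1/\oo F(x_0)$.
\end{proof}

\begin{lemma}\label{start}
Let $(X_i)$ be admissible, $n\ge2$, $i\le n$ and $m=n-1$. Put
\[\Theta=\max_{j\le n}\Theta_j,\qquad Z=X_i+m(\Theta\wedge X_i).\]
Then $\|Z\|\le c(1+n\rho_n)$. If (B$_n$) holds, then $\limsup\P(Z>x)/\oo F(x)\le c_i$.
\end{lemma}

\begin{proof}
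Let $0\le t\le x/n$. If $Z>x$, then $X_i>x-mt$, or $\Theta>x/n$, or else $t<\Theta\le x/n$ and $X_i>x-m\Theta$. In the last case $x-m\Theta\ge\Theta\ge\Theta_i$, so (C2) applies with $J=\emptyset$. Thus
\[\P(Z>x)\le\oo F_i(x-mt)+\E\psi(\Theta),\]
where $\psi(\theta)$ equals $0$ on $[0,t]$, $g_x(x-m\theta)$ on $(t,x/n]$, and $1$ on $(x/n,\infty)$. Since $\psi$ is non-decreasing, (C3) gives $\E\psi(\Theta)\le n\int\psi\,dK$. Using (C1) and taking the infimum over $t$, we get $\P(Z>x)\le c\oo F(x)+cn\Delta_n(x)$.

Under (B$_n$) we can choose $t=t(x)$ so that $F(x-mt,x]$ and $\int\psi\,dK$ are both $o(\oo F(x))$. As $x-mt\ge x/n\to\infty$, we then have $\oo F_i(x-mt)=(c_i+o(1))\oo F(x)$.
\end{proof}

\begin{proof}[Proof of sufficiency in Proposition \ref{finite}]
For $i\ne j$, (C2) with $J=\{j\}$ gives
\[\P(X_i>x,X_j>x)\le2\oo K(x)+g(x)\oo F_j(x)=o(\oo F(x)),\]
because $\oo K(x)\le\Delta_n(x)$. Hence $\P(M_n>x)/\oo F(x)\to\sum_{i\le n}c_i$. Since $M_n\le S_n$, it remains to bound $\P(S_n>x)$ from above.

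Fix $L>0$ and put $\gamma=\sup_{u\ge L}g(u)$. Fix $i\le n$, and let $\Theta$ and $Z$ be as in Lemma \ref{start}. For $j\ne i$ and $J\subset\{1,\ldots,n\}\setminus\{i\}$ define
\[\eta_j=(X_j\wedge X_i-\Theta-L)^+,\qquad Z_J=Z+\sum_{j\in J}\eta_j,\qquad A_J=\bigcap_{j\in J}\{\eta_j>0\},\]
and let $\mu_{i,J}=\P(Z_J\in\cdot\,,A_J)$. We have $X_j\wedge X_i\le\Theta\wedge X_i+L+\eta_j$. So if $X_i=M_n$, then $S_n\le mL+Z_J$ for $J=\{j:\eta_j>0\}$. Therefore
\begin{equation}\label{expand}
\P(S_n>x)\le\sum_{i=1}^n\sum_J\oo\mu_{i,J}(x-mL).
\end{equation}

Let $k\notin J\cup\{i\}$, and condition on $\GG$, $X_i$ and $(X_j)_{j\in J}$. This determines $Z_J$ and whether $A_J$ occurs. On $A_J$, for $y\ge0$, the conditional probability that $\eta_k>y$ is at most
\[g(\Theta+L+y)\,\1(X_i>\Theta+L+y).\]
Indeed, when the indicator is $1$, (C2) applies to $X_k$ with the index set $J\cup\{i\}$. In particular $\eta_k>0$ has conditional probability at most $\gamma$, so $\mu_{i,J}$ has mass at most $\gamma^{|J|}$.

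Now suppose that $Z_J=z\le x$, and take $y=x-z$. Since $X_i\le z$, the indicator vanishes unless $z>x/2$ and $\Theta+L+y<x$. It follows that $\oo\mu_{i,J\cup\{k\}}(x)\le\int w_x\,d\mu_{i,J}$, where
\[w_x(z)=\begin{cases}0,&z\le x/2,\\ \gamma\wedge g_x(x-z),&x/2<z\le x,\\ \gamma,&z>x.\end{cases}\]
By (A), these functions satisfy the hypotheses of Lemma \ref{step}. We add the elements of $J$ one at a time and use Lemma \ref{start}, to obtain
\begin{equation}\label{muJ}
\limsup\frac{\oo\mu_{i,J}(x)}{\oo F(x)}\le\gamma^{|J|}c_i,\qquad
\|\mu_{i,J}\|\le C(2\gamma)^{|J|}(1+n\rho_n),
\end{equation}
with $C$ independent of $n$, $i$ and $J$. As $F$ is long-tailed, \eqref{expand} now yields
\[\limsup\frac{\P(S_n>x)}{\oo F(x)}\le(1+\gamma)^m\sum_{i=1}^nc_i.\]
Let $L\to\infty$. Then $\gamma\to0$, and the result follows.
\end{proof}

\begin{proof}[Proof of sufficiency in Proposition \ref{light}]
Assume (a). The principle holds at every $n$ by Proposition \ref{finite}. Given $\epsilon>0$, choose $L$ so that $2\gamma<\epsilon$. By \eqref{expand}, \eqref{muJ} and \eqref{potter},
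\[\P(S_n>x)\le Cn(1+n\rho_n)(1+2\gamma)^m\oo F(x-mL)\le C'n(1+n\rho_n)e^{2\epsilon n}\oo F(x).\]
Since $\epsilon$ is arbitrary, (B$_\infty$) gives Kesten's bound. Statement (c) follows from (b) by dominated convergence.
\end{proof}

The next proof uses the classical ladder decomposition of the maximum of a random walk. The passage from a uniform bound to the random sum follows \cite{DFK}.

\begin{proof}[Proof of Proposition \ref{heavy}]
We first check (A). Clearly $g\to0$. For $x\ge4$ the integral in \eqref{Astar} is at least $g(2)F(x-1,x]$, so $F$ is long-tailed. Hence, for an integer $N\ge1$ and a constant $C$ independent of $N$,
\begin{align*}
\Gamma(x)&\le F(x-N,x]+\sum_{N\le k<x/2}g(k)\oo F(x-k-1)\\
&\le F(x-N,x]+C\int_{N-1}^{x/2}g(y)\oo F(x-y)\,dy.
\end{align*}
By \eqref{Astar}, $\limsup\Gamma(x)/\oo F(x)\le C\int_{N-1}^\infty g$, and we let $N\to\infty$.

To prove \eqref{uniform} we may take $n\ge2$. Write $b=a+2\epsilon$. Fix $i\le n$, let $Z$ be as in Lemma \ref{start}, and put $\zeta_j=(X_j-\Theta_j)^+$. On $\{X_i=M_n\}$ we have
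\[S_n\le Z+\sum_{j\le n,\,j\ne i}\zeta_j\wedge Z.\]
Given $\GG$ and $X_i$, the $\zeta_j$ with $j\neq i$ are independent, with means at most $a$ and tails at most $g$. Since tails are right-continuous, they are also at most $g(y+)$. Let $Y$ have the tail $g(y+)$, and choose $L>0$ with $\E(Y;Y>L)<\epsilon$. Let $Y_1',Y_2',\ldots$ be independent copies of $Y\1(Y>L)$, independent of everything else.

Comparing tails separately below and above $L$, we see that $\zeta_j\wedge z$ is conditionally stochastically smaller than $\zeta_j\wedge L+Y_j'\wedge z$. By Hoeffding's inequality \cite{Ho}, for $s\ge0$,
\[\P\Big(\sum_{j\ne i}\zeta_j\wedge L>(a+\epsilon)m+s\,\Big|\,\GG,X_i\Big)\le e^{-2(\epsilon m+s)^2/(mL^2)}\le e^{-8\epsilon s/L^2}.\]
Let $\chi$ be an independent exponential random variable with rate $8\epsilon/L^2$, and put $W(z)=\sup_{k\ge0}\sum_{l\le k}(Y_l'\wedge z-\epsilon)$. We have shown that
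\begin{equation}\label{dom}
\P(S_n>x,\ X_i=M_n)\le\P(Z+W(Z)+\chi>x-bn).
\end{equation}

The random walk $T_k=\sum_{l\le k}(Y_l'-\epsilon)$ has negative drift. Let $0=\sigma_0<\sigma_1<\cdots$ be its strict ascending ladder epochs, so that $p=\P(\sigma_1<\infty)<1$. When $\sigma_l<\infty$ put
\[H_l(z)=\big(Y'_{\sigma_l}\wedge z-\epsilon+T_{\sigma_l-1}-T_{\sigma_{l-1}}\big)^+.\]
Truncation at $z$ only lowers the increments. So the truncated walk does not rise above its value at $\sigma_{l-1}$ before time $\sigma_l$, and it gains at most $H_l(z)$ between these two epochs. Hence $W(z)\le\sum_{l:\sigma_l<\infty}H_l(z)$.

The expected number of visits of a transient random walk to an interval of length $\epsilon$ is bounded, uniformly over all such intervals \cite[Section VI.10]{Fe}. Therefore, for $y\ge0$,
\begin{align*}
\P(H_1(z)>y,\ \sigma_1<\infty)&\le\sum_{k\ge0}\P(T_k\le0,\ Y'_{k+1}\wedge z>y+\epsilon-T_k)\\
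&\le C_1\sum_{j\ge1}g(y+j\epsilon)\1(y+j\epsilon<z)\le C_2\int_y^{y\vee z}g(u)\,du.
\end{align*}
Let $\mu_k$ be the law of $Z+\sum_{l\le k}H_l(Z)$ restricted to $\{\sigma_k<\infty\}$. It has mass $p^k$. Each $H_l$ is non-decreasing, so the strong Markov property gives $\oo\mu_{k+1}(x)\le\int w_x\,d\mu_k$, where now
\[w_x(z)=\begin{cases}0,&z\le x/2,\\ p\wedge C_2\int_{x-z}^zg(u)\,du,&x/2<z\le x,\\ p,&z>x.\end{cases}\]
By Fubini's theorem, the monotonicity of $g$ and \eqref{Astar},
\begin{align*}
\int_{(x/2,x]}\int_{x-z}^zg(u)\,du\,F(dz)&=\int_0^{x/2}\big(g(u)+g(x-u)\big)F(x-u,x]\,du\\
&=o(\oo F(x)).
\end{align*}
Lemma \ref{step}, with $p<\gamma'<1$, gives $\|Z+W(Z)\|\le\sum_k\|\mu_k\|\le C\|Z\|$. By \eqref{potter}, adding $\chi$ multiplies the norm by at most a constant. Now \eqref{uniform} follows from \eqref{dom} and Lemma \ref{start}.

Finally let $\tau$ satisfy \eqref{taucond}, and take $a<b_0<b$. We use \eqref{uniform} with $b_0$, together with
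\[n\oo F(x-b_0n)\le\frac1{b-b_0}\int_{b_0n}^{bn}\oo F(x-y)\,dy.\]
For every $N$ this gives
\[\P(S_\tau>x,\ \tau>N)\le\P(b\tau>x)+C\int_{b_0N}^x\oo F(x-y)\,\E(1+\tau\rho_\tau;\,b\tau>y)\,dy.\]
The expectation is at most $\epsilon_N\oo F(y)$ for $y\ge b_0N$, where $\epsilon_N\to0$. Also, by \eqref{Astar},
\[\int_0^x\oo F(x-y)\oo F(y)\,dy\le2\int_0^{x/2}g(y)\oo F(x-y)\,dy=O(\oo F(x)).\]
Hence $\limsup\P(S_\tau>x,\tau>N)/\oo F(x)$ tends to $0$ as $N\to\infty$, and the same holds for $M_\tau\le S_\tau$. Proposition \ref{finite} deals with the values $\tau\le N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{haz}]
We have $\Gamma(x)\ge g(x/2)(\oo F(x/2)-\oo F(x))$. So (A) implies $g(x/2)\oo F(x/2)=o(\oo F(x))$, which is the stated condition.

Conversely, assume that condition. Then $g\to0$, and $F$ is long-tailed because $q\to0$. Let $Q=-\log\oo F$, and for $x_0\le y\le x/2$ put
\[D(y)=Q(2y)-Q(y)-Q(x)+Q(x-y).\]
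If $y\le x/3$ and $0\le s\le y$, then $x-y+s\ge\frac32(y+s)$. Hence $Q(x)-Q(x-y)\le\kappa(Q(2y)-Q(y))$, and so
\[D(y)\ge(1-\kappa)(Q(x)-Q(x-y)).\]
If $y\ge x/3$ and $y\le s\le x-y$, then $s+y\ge\frac32s$, and so
\[D(y)=\int_y^{x-y}(q(s)-q(s+y))\,ds\ge(1-\kappa)(Q(x-y)-Q(x/2)).\]
On each of the two ranges, the substitution $v=Q(x-y)$ bounds the integral of $q(x-y)e^{-D(y)}$ by $1/(1-\kappa)$. Given $\epsilon>0$, choose $y_0\ge x_0$ with $g(y)\le\epsilon\oo F(2y)/\oo F(y)$ for $y\ge y_0$. Then
\[\frac{\Gamma(x)}{\oo F(x)}\le\frac{F(x-y_0,x]}{\oo F(x)}+\epsilon\int_{y_0}^{x/2}q(x-y)e^{-D(y)}dy\le o(1)+\frac{2\epsilon}{1-\kappa}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{old}]
In case (i) we may assume $r\ge1$, since $F$ is subexponential. Let $\Theta_i$ be the infimum of the positive rationals $y$ for which $B_i(y)$ occurs. Put $g(y)=1\wedge r(y+)\oo F(y)$ and $\oo K(y)=\sup_i\P(\Theta_i>y)$. Then (C2) follows from \eqref{FR1} by right-continuity of the conditional tails, and $\oo K(y)\le\sup_i\P(\oo B_i(y))$.

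In case (ii) take $\GG$ trivial, $\Theta_i=x_0+1$, $K$ the unit mass at $x_0+1$, and $g=1\wedge r\oo F$ for a large constant $r$. Take any $h$ as described before \eqref{FR2}.

In both cases $g(u)\le r(x)\oo F(u)$ for $u<x$, $\oo K(h(x))=o(\oo F(x))$, and the last two relations in \eqref{FR2} hold. Thus $g(x)\le r(2x)\oo F(h(2x))\to0$ and
\[\Gamma(x)\le F[x-h(x),x]+r(x)\int_{h(x)}^{x-h(x)}\oo F(x-z)F(dz)=o(\oo F(x)),\]
which is (A).

Next put $u_0=x$, $u_{j+1}=u_j-h(u_j)$ and $t=h(u_{n-1})$. Since $h$ is non-decreasing, $nt\le x-u_n<x$. Hence
\[\Delta_n(x)\le\oo F(u_n)-\oo F(x)+\oo K(h(u_{n-1})).\]
For fixed $n$ we have $u_n\to\infty$ and $\oo F(u_n)\sim\oo F(x)$, which gives (B$_n$). Moreover $\Delta_n(x)\le C\oo F(u_n)$ for all $n$ and $x$. Given $\epsilon>0$, choose $v$ with $\oo F(u-h(u))\le e^\epsilon\oo F(u)$ for $u\ge v$. Considering the first $j$, if any, with $u_j<v$, we find that $\oo F(u_n)\le e^{\epsilon n}\oo F(x)/\oo F(v)$. So $\rho_n=O(e^{\epsilon n})$ for every $\epsilon>0$.
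\end{proof}

\section{The Extremal Sequences}

In this section the triple is regular and $r=g/\oo F$. Both $g$ and $r$ are then right-continuous, since $g(y)\ge g(y+)=r(y+)\oo F(y)\ge g(y)$. Let $Y_1,Y_2,\ldots$ be i.i.d.\ with tail $g$, and let $V$ be independent of them with tail $1/r$. These random variables may take the value $+\infty$. Put
\begin{equation}\label{xi}
\xi_i=Y_i\wedge V.
\end{equation}
Each $\xi_i$ has distribution $F$. Given $V$, the $\xi_i$ are i.i.d.\ with tail $g(y)\1(V>y)$. So the sequence is admissible, with $\Theta_i=0$.

\begin{lemma}\label{necA}
If $(\xi_i)$ obeys the principle at some $n\ge2$, then (A) holds.
\end{lemma}

\begin{proof}
We have $\P(\xi_1>x,\xi_2>x)=g(x)\oo F(x)$, so $g\to0$. If $\xi_1=z\in(x/2,x]$, then $V\ge z>x-z$, and so $\xi_2>x-z$ exactly when $Y_2>x-z$. Therefore
\[\P(x/2<\xi_1\le x,\ \xi_1+\xi_2>x)=\Gamma(x).\]
Also $\P(\xi_1>x/2,\ \xi_j>x)\le g(x/2)\oo F(x)$ for $j\ge2$. Hence, for this sequence,
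\[\Gamma(x)\le\P(M_n\le x<S_n)+ng(x/2)\oo F(x)=o(\oo F(x)).\qedhere\]
\end{proof}

\begin{remark}\label{sharpa}
The conditional mean of $\xi_i$ is $\int_0^Vg$, and $V$ is unbounded. By the law of large numbers, $\liminf_n\P(S_n>bn)>0$ for every $0<b<\int_0^\infty g$. So if $(\xi_i)$ obeys the principle at $\tau$, then $\P(b\tau>x)=O(\oo F(x))$ for all such $b$. Thus the constant $a=\int_0^\infty g$ in Proposition \ref{heavy} cannot be lowered for this sequence.
\end{remark}

\begin{lemma}\label{necK}
Suppose that $F$ is long-tailed and that $\oo K(x)$ is not $o(\oo F(x))$. Then some admissible, conditionally i.i.d.\ sequence fails to obey the principle at every $n\ge2$.
\end{lemma}

\begin{proof}
Choose $\delta>0$ and $y_k\uparrow\infty$ with $\oo K(y_k)\ge\delta\oo F(y_k)$ and $\oo F(y_{k+1})\le\oo F(y_k)/2$. Let $v_k=\inf\{v\ge0:\oo F(v)\le(1+\delta)\oo F(y_k)\}$. Then $F(v_k,y_k]\le\delta\oo F(y_k)$, and the long tail of $F$ gives $\oo F(v_k)\sim(1+\delta)\oo F(y_k)$. Put $\Lambda=\bigcup_k(v_k,y_k]$. If $k$ is the first index with $y_k>y$, then
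\[F(\Lambda\cap(y,\infty))\le2\delta\oo F(y_k)\le2\oo K(y).\]

Let $R_0,R_1,\ldots$ be i.i.d.\ with distribution $F$, and toss an independent fair coin. On heads put $X_i=\Theta_i=R_0\1(R_0\in\Lambda)$ for all $i$. On tails put $X_i=R_i\1(R_i\notin\Lambda)$ and $\Theta_i=0$. The $X_i$ are i.i.d.\ given $R_0$ and the coin, and $\oo F_i=\oo F/2$ on $[0,\infty)$. Conditions (C2) and (C3) hold. However,
\[\P(X_1>v_k,X_2>v_k)\ge\tfrac12F(v_k,y_k]\sim\frac{\delta}{2(1+\delta)}\oo F(v_k).\qedhere\]
\end{proof}

From now on suppose that (A) holds and that $\oo K(x)=o(\oo F(x))$. Let $\Theta$ have distribution $K$, with $(\Theta,V)$ independent of $(Y_i)$, and put
\begin{equation}\label{ext}
X_i=\Theta\vee\xi_i.
\end{equation}
Whatever the joint law of $\Theta$ and $V$, this sequence is i.i.d.\ given $\GG=\sigma(\Theta,V)$, and it is admissible with $\Theta_i=\Theta$ and $c_i=1$. We now choose the joint law so that $\Delta_n$ is attained up to a constant factor.

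\begin{lemma}\label{couple}
Let $n_k\ge2$ and $x_k\to\infty$, and put $\delta_k=\Delta_{n_k}(x_k)/\oo F(x_k)$. Suppose that either $n_k$ is constant and $\inf_k\delta_k>0$, or $n_k\to\infty$ and $\delta_k\ge e^{\epsilon n_k}$ for some $\epsilon>0$. Then there are a joint law of $(\Theta,V)$ and a constant $\kappa>0$ such that the events
\[E_k=\{\xi_1\le x_k<X_1+(n_k-1)\Theta\}\]
satisfy $\P(E_k)\ge\kappa\delta_k\oo F(x_k)$ for infinitely many $k$.
\end{lemma}

\begin{proof}
We omit the index $k$ where possible, and write $m=n-1$ and $\Delta=\Delta_n(x)$. Suppose first that $\oo K(x/n)\ge\Delta/3$ for infinitely many $k$. For these $k$, and any joint law,
\[\P(E_k)\ge\P(\Theta>x/n,\ \xi_1\le x)\ge(1-g(x))\Delta/3,\]
and we are done. So assume that $\oo K(x/n)<\Delta/3$ for all $k$. Put
\[\phi(t)=F(x-mt,x],\qquad I(t)=\int_{(t,x/n]}g(x-m\theta)K(d\theta).\]
Then $\phi(t)+I(t)>2\Delta/3$ for $0\le t\le x/n$. Let $t_k$ be the supremum of those $t\in[0,x/n]$ with $\phi(t)\le\Delta/3$. Since $\phi$ is left-continuous, $I(t_k)\ge\Delta/3$, and in particular $t_k<x/n$. With $z=z_k=x-mt_k$ it follows that $F[z,x]\ge\Delta/3$. Hence
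\begin{equation}\label{gap}
\P(\xi_1\ge z)\ge\Delta/3,\qquad \oo F(x)\le(1-s)\P(\xi_1\ge z),
\end{equation}
where $s=\inf_k\delta_k/(3+\delta_k)>0$.

We claim that $t_k\to\infty$. We know that $\oo F(x-mt_k-1)\ge(1+\delta_k/3)\oo F(x)$. If $n_k$ is constant, the claim follows because $F$ is long-tailed. Otherwise \eqref{potter} gives $e^{\epsilon n_k}\le3C_\lambda e^{\lambda(n_kt_k+1)}$ for every $\lambda>0$, so $\liminf t_k\ge\epsilon/\lambda$, and the claim again follows. Also $z_k>x_k/n_k>t_k$, so $z_k\to\infty$.

If $r$ is bounded, take $V$ independent of $\Theta$. For $\theta>t_k$ we have $x-m\theta<z$, and so by \eqref{gap}
\[\P(x-m\theta<\xi_1\le x)\ge s\oo F(x-m\theta)\ge s\,g(x-m\theta)/\sup r.\]
Integrating over $(t_k,x/n]$ gives $\P(E_k)\ge s\Delta/(3\sup r)$.

If $r$ is unbounded, then $a_k=\P(V\ge z_k)$ is positive and tends to $0$. Pass to a subsequence along which the intervals $(t_k,x_k/n_k]$ are disjoint and the intervals $(a_k/2,a_k)$ are disjoint. Let $U'$ be uniform on $(0,1)$ and independent of $\Theta$, and define the disjoint events
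\[D_k=\{t_k<\Theta\le x/n,\ U'\le\Delta/(6I(t_k))\}.\]
Then $\E(g(x-m\Theta);D_k)=\Delta/6$. On $D_k$ we have $g(x-m\Theta)\ge\P(Y_1\ge z)$, so by \eqref{gap}
\[\P(D_k)\le\frac{\Delta}{6\P(Y_1\ge z)}\le\frac{\P(\xi_1\ge z)}{2\P(Y_1\ge z)}=\frac{a_k}2.\]
Given $(\Theta,U')$, let $U$ be uniform on $(a_k/2,a_k)$ if $D_k$ occurs. If no $D_k$ occurs, let $U$ have density on $(0,1)$ proportional to the non-negative function
\[1-\sum_k\frac{2\P(D_k)}{a_k}\1_{(a_k/2,a_k)}.\]
Then $U$ is uniform on $(0,1)$, and $V=\inf\{y\ge0:1/r(y)\le U\}$ has tail $1/r$.

On $D_k$ we have $V\ge z>x-m\Theta$, and $V>x$ has conditional probability at most $\P(V>x)/a_k$. So on $D_k$, given $(\Theta,U')$, the event $\{\xi_1>x-m\Theta\}$ has probability $g(x-m\Theta)$, while $\{\xi_1>x\}$ has probability at most
\[\frac{\oo F(x)}{a_k}\le(1-s)\P(Y_1\ge z)\le(1-s)g(x-m\Theta).\]
Hence $\P(E_k)\ge s\,\E(g(x-m\Theta);D_k)=s\Delta/6$.
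\end{proof}

\begin{proof}[Proof of necessity in Proposition \ref{finite}]
Lemma \ref{necA} gives (A). Then $F$ is long-tailed by Remark \ref{remL}, and Lemma \ref{necK} gives $\oo K(x)=o(\oo F(x))$. Suppose that (B$_n$) fails. Apply Lemma \ref{couple} with $n_k=n$, and consider the sequence \eqref{ext}. On $E_k$ we have $S_n>x_k$ and $\xi_1\le x_k$. Given $\GG$, the event $E_k$ is independent of $\xi_2,\ldots,\xi_n$. Hence
\[\P(S_n>x_k)\ge\P\big(\max_{j\le n}\xi_j>x_k\big)+(1-g(x_k))^{n-1}\P(E_k).\]
The first term is $(n+o(1))\oo F(x_k)$, since $\P(\xi_1>x,\xi_2>x)=g(x)\oo F(x)$. Therefore $\limsup\P(S_n>x)/\oo F(x)>n$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of necessity in Proposition \ref{light}]
Assume (c) for conditionally i.i.d.\ sequences. Taking $\tau$ constant, we get (A) and every (B$_n$) from Proposition \ref{finite}. If (B$_\infty$) fails, there are $\epsilon>0$, $n_k\to\infty$ and $x_k$ with $\delta_k\ge e^{2\epsilon n_k}$. Since $\Delta_n\le1$, we have $x_k\to\infty$. Take the sequence \eqref{ext} given by Lemma \ref{couple}, and let $\P(\tau=n)=(1-e^{-\epsilon})e^{-\epsilon n}$ for $n\ge0$. For infinitely many $k$,
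\[\P(S_\tau>x_k)\ge\P(\tau=n_k)\P(E_k)\ge\kappa(1-e^{-\epsilon})e^{\epsilon n_k}\oo F(x_k).\]
This contradicts (c).
\end{proof}

\section{Examples}

\subsection{Example 1}
Suppose that there are no exceptional events and that the triple is regular, with $g=r\oo F$. By Propositions \ref{finite}, \ref{light} and \ref{haz}, the following conditions are necessary and sufficient for all admissible sequences to obey the principle, whether at $n=2$ or at every light-tailed $\tau$.
\begin{itemize}
\item For the Pareto distribution: $g(x)\to0$.
\item For the lognormal distribution with parameter $\sigma^2$: $g(x)=o(x^{-(\log2)/\sigma^2})$. In \eqref{FR2} we must have $h(x)=o(x/\log x)$, and this forces $g$ to decay faster than every power of $x$.
\item For $\oo F(x)=e^{-x^\beta}$ with $0<\beta<1$: $r(x)=o(\exp((2-2^\beta)x^\beta))$. In \eqref{FR2} we must have $h(x)=o(x^{1-\beta})$, and this forces $r(x)=o(\exp(x^{\beta(1-\beta)}))$.
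\end{itemize}

In the remaining examples $\oo F(x)=e^{-x^\beta}$ with $0<\beta<1$.

\subsection{Example 2}
Take $X_i=Y_i\wedge V$ as in \eqref{xi}, with $g(x)=e^{-\lambda x^\beta}$ and $0<\lambda<1$. By Lemma \ref{necA} and Example 1, this sequence obeys the principle at any given $n\ge2$ if and only if $\lambda>2^\beta-1$.

For such $\lambda$, condition \eqref{Astar} also holds. Indeed, concavity gives $x^\beta-(x-y)^\beta\le(2^\beta-1)y^\beta$ for $y\le x/2$, so dominated convergence applies. The principle therefore holds at every $\tau$ with $\P(b\tau>x)=o(e^{-x^\beta})$ for some $b>\int_0^\infty g$.

This sequence lies outside the conditions of \cite{FR}, \cite{GT} and \cite{KT}. We have
\[\P(X_1>x,X_2>x)=e^{-(1+\lambda)x^\beta}.\]
The conditions of \cite{GT} and \cite{KT} would make this $O(e^{-2x^\beta})$. Conditions \eqref{FR1} and \eqref{FR2}, for any choice of $\GG$, would bound it by
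\[Cr(x)e^{-2x^\beta}+\P(\oo B_2(x))\le e^{-(2-o(1))x^\beta}.\]
Here we used $\P(\oo B_2(x))\le\P(\oo B_2(h(2^{1/\beta}x)))=o(e^{-2x^\beta})$ for large $x$.

\subsection{Example 3}
Let $X_i=\Theta\vee\xi_i$, where now the $\xi_i$ are i.i.d.\ with distribution $F$, and $\Theta$ is independent of them with tail $\oo K(y)=e^{-\lambda y^\beta}$, $\lambda>1$. Here $g=\oo F$, so (A) holds. We claim that the principle holds at $n\ge2$ if and only if $n^\beta<\lambda$.

If $n^\beta\ge\lambda$, then
\[\P(M_n\le x<S_n)\ge(1-o(1))\oo K(x/n)\ge(1-o(1))\oo F(x),\]
and the principle fails. If $n^\beta<\lambda$, take $t=x^{(1-\beta)/2}$ in $\Delta_n$. Both $\oo K(x/n)$ and $F(x-mt,x]$ are $o(\oo F(x))$. For large $x$ the integral is at most
\[\lambda x\max_{t\le\theta\le x/n}\exp(-\lambda\theta^\beta-(x-m\theta)^\beta).\]
By convexity the maximum is attained at an endpoint, and at both endpoints the value is $o(\oo F(x)/x)$. So (B$_n$) holds.

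Thus for any $n\ge2$ an exchangeable sequence may obey the principle at $n$ and fail it at $n+1$. This is why Proposition \ref{finite} needs a separate condition for each $n$.

\subsection{Example 4}
In Example 3 take instead $\oo K(y)=e^{-y^\alpha}$ with $\alpha>\beta$. For every $\lambda$ this tail is at most a constant multiple of $e^{-\lambda y^\beta}$. The function $\psi$ in the proof of Lemma \ref{start} is non-decreasing, so comparison with Example 3 shows that (B$_n$) holds for every $n$.

If $\alpha>\beta/(1-\beta)$, then \eqref{FR2} holds with $h(x)=x^\delta$ for large $x$, where $\beta/\alpha<\delta<1-\beta$. So Kesten's bound holds. If $\beta<\alpha\le\beta/(1-\beta)$, take $x=\frac12n^{\alpha/(\alpha-\beta)}$. Then
\[\frac{\P(S_n>x)}{\oo F(x)}\ge\frac{\oo K(x/n)}{\oo F(x)}=\exp\big((2^{-\beta}-2^{-\alpha})n^{\alpha\beta/(\alpha-\beta)}\big),\]
and $\alpha\beta/(\alpha-\beta)\ge1$. In this range the sequence obeys the principle at every $n$, but Kesten's bound fails, and so does the principle at a suitable geometric $\tau$.

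\section{Real-valued Summands}

For summands of either sign we keep the extra condition (D4) of \cite{FR}, which prevents a big jump from being cancelled by a negative term. Let $h$ be positive and non-decreasing, with $\oo F(x-h(x))\sim\oo F(x)$. The condition is
\begin{equation}\label{D4}
\P(X_i>x+h(x),\ X_j\le-h(x))=o(\oo F(x))\quad\text{for all }i\ne j.
\end{equation}

\begin{proposition}
Let the $X_i$ be real-valued and satisfy \eqref{D4}, and let $(X_i^+)$ be admissible for a triple satisfying (A). If (B$_n$) holds, then $(X_i)$ obeys the principle at $n$. If (B$_n$) holds for every $n$, then $(X_i)$ obeys the principle at every $\tau$ at which $(X_i^+)$ does.
\end{proposition}

\begin{proof}
The statements about maxima, and the upper bounds for sums, follow from those for $(X_i^+)$. For the lower bound put $x'=x+h(x)$. Then $x'-h(x')\le x$, so $\oo F(x')\sim\oo F(x)$. Iterating, $\oo F(x+mh(x))\sim\oo F(x)$ for $m=n-1$. For $i\le n$ the event
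\[\{X_i>x+mh(x),\ X_j>-h(x)\text{ for all }j\le n,\ j\ne i\}\]
implies $S_n>x$. By \eqref{D4} it has probability $(c_i+o(1))\oo F(x)$. Any two of these events intersect with probability $o(\oo F(x))$, by Proposition \ref{finite} applied to $(X_i^+)$. This gives the lower bound at $n$, and Fatou's lemma gives it at $\tau$.
\end{proof}

\section{Notation and Standard Facts}

\subsection{Notation}
For a measure $\mu$ we write $\oo\mu(x)=\mu(x,\infty)$ and $\mu(a,b]=\mu((a,b])$. In particular $\oo F(x)=1$ for $x<0$. For an event $B$, $\oo B$ is its complement and $\1(B)$ its indicator. We use $\vee$ and $\wedge$ for maximum and minimum, and put $x^+=x\vee0$ and $S_0=M_0=0$. Limits are taken as $x\to\infty$ unless another variable is indicated. Conditional probabilities are regular versions. The letter $C$ denotes a finite constant that may change from line to line.

\subsection{Standard facts}
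A counting random variable $\tau$ is light-tailed if $\E e^{\epsilon\tau}<\infty$ for some $\epsilon>0$. A distribution $F$ on $[0,\infty)$ is long-tailed if $\oo F(x-1)\sim\oo F(x)$. In that case, for every $\lambda>0$ there is $C_\lambda$ such that
\begin{equation}\label{potter}
\oo F(x-s)\le C_\lambda e^{\lambda s}\oo F(x)\quad\text{for all real }x\text{ and all }s\ge0.
\end{equation}
This follows by iterating $\oo F(y-1)\le e^\lambda\oo F(y)$, which holds for all large $y$. For long-tailed $F$ there is also a function $h$ as described before \eqref{FR2}.

The distribution $F$ is subexponential if $\oo{F*F}(x)\sim2\oo F(x)$. It is then long-tailed, and $\int_{h(x)}^{x-h(x)}\oo F(x-y)F(dy)=o(\oo F(x))$ whenever $h(x)\to\infty$ and $h(x)<x/2$. See \cite{FKZbook} for these facts.

\end{document}
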